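\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\vl}{{\vec\ell}}
\newcommand{\vr}{{\vec r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}

\title[Slicing the stars to second order]{Slicing the stars to second order: secondary terms for algebraic numbers, integers, and units}
\author{Claude}
\date{Autonomous unpublished manuscript}

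\begin{document}

\begin{abstract}
Grizzard and Gunther counted the algebraic numbers of degree $d$ and height at most $T^{1/d}$ whose minimal polynomial has prescribed outer coefficients and $g+1$ free ones. Their main term has order $T^{g+1}$ and their error term is $O(T^{g+1/2}\log T)$. For every $g\ge1$ we determine this error asymptotically. Apart from one family, where it has order $T\log T$, it is $T^g$ times an explicit periodic function of $T$ with negative mean, up to a power-saving remainder. For units, algebraic integers, and integers of given norm or trace, the remainder is $O(T^{g-1/2+\eps})$. We also find the second term in the theorem of Masser and Vaaler, and give a first-order count for an arbitrary set of prescribed coefficients, uniform in their values.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $H$ be the absolute multiplicative Weil height. By Northcott's theorem, a set $\mathcal S$ of algebraic numbers of degree $d$ has a finite number $N(\mathcal S,\cH)$ of elements of height at most $\cH$, and one would like to know how this number grows. Throughout we put $T=\cH^d$.

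For the set $\overline{\QQ}_d$ of all numbers of degree $d\ge3$ and its subset $\cO_d$ of algebraic integers, Masser and Vaaler \cite{MV} and Barroero \cite{Bar} showed respectively that
\[
N(\overline{\QQ}_d,\cH)=\frac{dV_d}{2\zeta(d+1)}T^{d+1}+O(T^d),\qquad
N(\cO_d,\cH)=dV_{d-1}T^d+O(T^{d-1}).
\]
Here $V_d$ is the volume of the set of real polynomials of degree at most $d$ and Mahler measure at most $1$. It is a rational number found by Chern and Vaaler \cite{CV}; the first values are $V_0=2$, $V_1=4$, $V_2=8$.

Grizzard and Gunther \cite{GG} treated a much larger class of sets. Let $d=m+n+g$, $\vl\in\ZZ^m$ and $\vr\in\ZZ^n$. Let $\cN(d,\vl,\vr,\cH)$ count the numbers of degree $d$ and height at most $\cH$ whose minimal polynomial over $\ZZ$ has the shape
\begin{equation}\label{shape}
\ell_0z^d+\dots+\ell_{m-1}z^{d-m+1}+x_mz^{d-m}+\dots+x_{d-n}z^n+r_{d-n+1}z^{n-1}+\dots+r_d .
\end{equation}
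Under the hypotheses
\begin{equation}\label{hyp}
m>0,\qquad \ell_0>0,\qquad \gcd(\vl,\vr)=1,\qquad r_d\ne0\ \text{ if }n>0,
\end{equation}
their main result \cite[Theorem 1.1]{GG} is
\begin{equation}\label{ggthm}
\cN(d,\vl,\vr,\cH)=dV_gT^{g+1}+O(T^{g+1/2}\log T).
\end{equation}
For units and for integers of given norm or trace they reduced the error to $O(T^g)$, with exceptions in small degree.

The loss in \eqref{ggthm} comes from Hilbert's irreducibility theorem. The version of that theorem due to Castillo and Dietmann \cite{CD} gives at best $O(T^{g+1/d+\eps})$. For certain families of monic polynomials with prescribed coefficients, O'Dorney \cite{OD} has recently found the order of magnitude of the number of members in a box whose Galois group is not $S_d$; where it applies, this leads to $O(T^g)$.

Two effects of order $T^g$ are known in the classical cases. Dubickas \cite{Dub} counted asymptotically the reducible polynomials of bounded Mahler measure, monic or unrestricted. Dill \cite[Section 2]{Dil} counted the numbers of given height with all conjugates on one side of the unit circle, which shows that $N(\overline{\QQ}_d,\cH)$ jumps by $\gg T^d$ at integers $T$. A second term requires, in addition, an asymptotic formula for the lattice point discrepancy of the underlying non-convex body. We know of no earlier such formula, and proving one is our main task.

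\subsection{Results}
Let $\psi(x)=x-\lfloor x\rfloor-\frac12$. Let $J_g$ be the set of $p\in\RR^g$ for which all zeros of $z^g+p_1z^{g-1}+\dots+p_g$ lie in the closed unit disc. Writing $[u^k]$ for a power series coefficient, define polynomials
\[
h_\vl(p)=[u^m]\frac{\ell_0+\dots+\ell_{m-1}u^{m-1}}{1+p_1u+\dots+p_gu^g},\qquad
h_\vr(p)=[u^n]\frac{r_d+\dots+r_{d-n+1}u^{n-1}}{1+p_1u+\dots+p_gu^g},
\]
an empty numerator being zero. The function
\[
\Psi(T)=\sum_{h=h_\vl,\,h_\vr}\ \int_{J_g}\bigl(\psi(T+h(p))+\psi(T-h(p))\bigr)\,dp
\]
is bounded, has period $1$, and has mean zero.

Let $\cA$ be the set of rational numbers that are zeros of at least one integer polynomial \eqref{shape}. It contains $\pm1$. Under \eqref{hyp} it is finite if $n>0$, while for $n=0$ it has $c_\cA Y+O(1)$ elements of height at most $Y$, with $c_\cA\ge2$ (see Section \ref{redsec}). Finally put
\[
\delta_0=\frac1{\max\{2,\lceil m/g\rceil,\lceil n/g\rceil\}},\qquad
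\delta=\begin{cases}\delta_0&\text{if }n>0,\\ \min\{\delta_0,(g-1)/m\}&\text{if }n=0.\end{cases}
\]
Unless stated otherwise, implied constants may depend on $d,\vl,\vr$ and on an arbitrary $\eps>0$.

\begin{theorem}\label{main}
Assume \eqref{hyp} and $g\ge1$. If $(g,n)\ne(1,0)$, then
\begin{equation}\label{mainformula}
\cN(d,\vl,\vr,\cH)=dV_gT^{g+1}-d\Bigl(V_{g-1}\sum_{\alpha\in\cA}H(\alpha)^{-g}+\Psi(T)\Bigr)T^g+O(T^{g-\delta+\eps}).
\end{equation}
If $(g,n)=(1,0)$, then
\[
\cN(d,\vl,\vr,\cH)=4dT^2-\frac{2d\,c_\cA}{\max\{2,d-1\}}\,T\log T+O(T).
\]
\end{theorem}

The bracket in \eqref{mainformula} has mean at least $2V_{g-1}$. So in every case covered by \eqref{mainformula}, the error in \eqref{ggthm} is $O(T^g)$ and is not $o(T^g)$. We have $\delta=\frac12$ whenever $m,n\le2$, which includes prescribed norm and trace. We record the two basic examples, with $\Phi_g(T)=\int_{J_g}\psi(T+p_1)\,dp$.

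\begin{corollary}\label{units}
For $d\ge3$, the units $\cO_d^*$ and the integers $\cO_d$ of degree $d$ satisfy
\begin{align*}
N(\cO_d^*,\cH)&=2dV_{d-2}T^{d-1}-4d\bigl(V_{d-3}+2\Phi_{d-2}(T)\bigr)T^{d-2}+O(T^{d-5/2+\eps}),\\
N(\cO_d,\cH)&=dV_{d-1}T^d-d\,C_d(T)\,T^{d-1}+O(T^{d-3/2+\eps}),
\end{align*}
where $C_d(T)=(1+2\zeta(d-1))V_{d-2}+2\Phi_{d-1}(T)+2\vol(J_{d-1})\psi(T)$. Moreover $\Phi_1=\Phi_2=\Phi_3=0$. For instance,
\[
N(\cO_4^*,\cH)=64\cH^{12}-64\cH^8+O(\cH^{6+\eps}).
\]
\end{corollary}

The method also applies when nothing is prescribed. We write $\tilde\mu$ for the M\"obius function.

\begin{theorem}\label{mv}
For $d\ge3$,
\begin{multline*}
N(\overline{\QQ}_d,\cH)=\frac{dV_d}{2\zeta(d+1)}T^{d+1}\\
-2d\Bigl(\frac{\zeta(d-1)V_{d-1}}{\zeta(d)^2}+\vol(J_d)\sum_{k\ge1}\frac{\tilde\mu(k)}{k^d}\psi\Bigl(\frac Tk\Bigr)\Bigr)T^d+O(T^{d-1/2+\eps}).
\end{multline*}
\end{theorem}

In \eqref{mainformula} we always have $\delta\ge1/\max\{2,d-2\}$. For $d\ge5$, no larger exponent is valid for all $\vl$ and $\vr$.

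\begin{proposition}\label{sharp}
Let $d\ge5$, $g=2$, $n=0$ and $\vl=(1,0,\dots,0)$. Then the remainder in \eqref{mainformula} is asymptotic to $8d\,T^{2-1/(d-2)}$.
\end{proposition}

\begin{remark}
We do not determine the true size of the remainder for each individual $\vl,\vr$. In particular, we do not claim that $\delta=\frac12$ is optimal for units. The omitted case $g=0$ is the one-parameter Hilbert problem. There the classical bound \cite[\S9.7]{Ser} gives the error $O(T^{1/2})$ in \eqref{ggthm}, and the family $z^2+x$ attains it.
\end{remark}

For a first-order count, the prescribed coefficients need be neither outermost nor fixed. Let $\|F\|$ be the sum of the absolute values of the coefficients of $F$, and $\mu(F)$ its Mahler measure. For a set $I$ of exponents, let $W$ be the real span of the $z^i$ with $i\in I$, let $\Lambda=W\cap\ZZ[z]$, and put
\[
S_F(T)=\{w\in W:\mu(F+w)\le T\},\qquad V_I=\vol S_0(1).
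\]

\begin{theorem}\label{anyset}
Let $I\subseteq\{0,\dots,d-1\}$ have $g+1\ge2$ elements. Let $F\in\ZZ[z]$ have degree $d$, leading coefficient $a>0$, content $c$, and no term with exponent in $I$. Assume $F(0)\ne0$ if $0\notin I$. For $T\ge2$, the number of algebraic numbers of height at most $\cH$ with minimal polynomial in $F+\Lambda$ is
\[
d\prod_{p\mid c}(1-p^{-g-1})\cdot\vol S_F(T)+O_d\Bigl(T^g\sum_{q\mid a}q^{1-g}\Bigr),
\]
with an extra factor $\log T$ in the error if $g=1$. Furthermore,
\[
\vol S_F(T)=V_IT^{g+1}+O_d\bigl(\|F\|^2T^{g-1}\log^2(2+T/\|F\|)\bigr).
\]
\end{theorem}

In particular, the main term of \eqref{ggthm} remains correct as long as the prescribed coefficients are $o(T)$.

\subsection{Methods}
A number of degree $d$ with minimal polynomial $f$ has height $\mu(f)^{1/d}$. As in \cite{MV,GG}, we therefore count all polynomials with $\mu(f)\le T$ and then discard the reducible ones. Let $\cM(d,\vl,\vr,T)$ be the number of integer polynomials \eqref{shape} of measure at most $T$.

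\begin{theorem}\label{lattice}
Let $g\ge1$ and $m,n\ge0$, with $\ell_0\ne0$ if $m>0$ and $r_d\ne0$ if $n>0$. Then for $T\ge1$,
\[
\cM(d,\vl,\vr,T)=V_gT^{g+1}-\Psi(T)T^g+O(T^{g-\delta_0+\eps}).
\]
\end{theorem}

The slices $S_F(T)$ are not dilates of one another, and in general they have edges and cusps. Our starting point is that Jensen's formula nevertheless gives a linear approximation to $\mu$ whose error is essentially quadratic on average. This lets us replace a slice by a half-space in each ball of radius $T^{1/4}$, and count there by Poisson summation. Approximation by tangent planes and Poisson summation are classical in lattice point theory; see for example \cite{Hla}. Using the boundary parametrization of Chern and Vaaler \cite[Section 10]{CV}, we show that away from four flat faces the normal is rarely close to a rational direction. The flat faces are displaced by $h_\vl$ and $h_\vr$, and they produce $\Psi$. For reducible polynomials we combine the dyadic decomposition used in \cite{MV,GG} with a dimension count. As in \cite{Dub}, linear factors dominate.

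Section \ref{starsec} contains the geometry and Section \ref{countsec} the counting tools. Volumes are estimated in Section \ref{volsec}, and Theorem \ref{lattice} is proved in Section \ref{latsec}. Section \ref{redsec} treats reducible polynomials, and Section \ref{finalsec} completes the proofs.

\section{The unit star body}\label{starsec}

Let $\TT$ be the unit circle with its invariant probability measure, written $|\cdot|$ on subsets. On polynomials of degree at most $d$, the Mahler measure is continuous and semialgebraic (see \cite[Section 2]{GG}). It is multiplicative, and
\[
\log\mu(f)=\int_\TT\log|f|,\qquad 2^{-d}\|f\|\le\mu(f)\le\|f\|.
\]
Fix $I\subseteq\{0,\dots,d\}$ with $g+1\ge2$ elements. We identify $W$ with $\RR^{g+1}$, with its dot product and Euclidean norm $|\cdot|$. Let $\Sigma=\{\omega\in W:\mu(\omega)=1\}$. Polar coordinates $w=\rho\omega$ give $dw=\rho^g\,d\rho\,d\sigma(\omega)$ for a measure $\sigma$ on $\Sigma$. It is invariant under $\omega\mapsto-\omega$ and has mass $(g+1)V_I$. In this section, constants depend only on $d$.

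\subsection{Linear approximation}

\begin{lemma}\label{small}
Let $Q\subset W$ be a box bounded in terms of $d$. For $0<a\le1$,
\[
\int_Q\bigl|\{z\in\TT:|w(z)|\le a\}\bigr|\,dw\ll a^2\log(2/a).
\]
The same bound holds for the integral over $(\Sigma,\sigma)$.
\end{lemma}

\begin{proof}
Choose $j<k$ in $I$. Fix $z=e^{it}$ and all coefficients of $w$ except $w_j,w_k$. If $|w(z)|\le a$, the imaginary part of $z^{-j}w(z)$ confines $w_k$ to an interval of length $2a/|\sin(k-j)t|$. The real part then confines $w_j$ to an interval of length $2a$. So these $w$ have volume $\ll a\min\{1,a/|\sin(k-j)t|\}$, and we integrate over $t$. The second claim follows because the condition $|w(z)|\le a$ is preserved by scaling towards $0$.
\end{proof}

Choose $s_0\in(0,\frac18]$ so that $|\mu(y+v)-\mu(y)|\le\frac13$ whenever $\mu(y)\le1$ and $\|v\|\le s_0$. For $0<s\le s_0$ and $\omega\in\Sigma$, define
\begin{gather*}
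E_\omega=\{z\in\TT:|\omega(z)|\le2s\},\qquad
\lambda_\omega(v)=\int_{\TT\setminus E_\omega}\frac v\omega,\\
\kappa(\omega)=s^2+s^2\int_{\TT\setminus E_\omega}|\omega|^{-2}+|E_\omega|\log(1/s).
\end{gather*}
By conjugation symmetry, $\lambda_\omega$ is a real linear form on real polynomials. Note that $\lambda_{-\omega}=-\lambda_\omega$. We identify the restriction of $\lambda_\omega$ to $W$ with a vector of $W$.

\begin{proposition}\label{linear}
Let $T>0$, and let $G$ be a real polynomial of degree at most $d$ with $\|G\|\le sT/2$. Then $\mu(\rho\omega+G)$ is less than $T$ for $0\le\rho\le T/2$ and greater than $T$ for $\rho\ge2T$. In between,
\[
\mu(\rho\omega+G)=\rho+\lambda_\omega(G)+O(T\kappa(\omega)).
\]
Moreover $|\lambda_\omega(G)|\le T\min\{\frac14,\kappa(\omega)^{1/2}\}$, and
\begin{equation}\label{kappa}
\int_\Sigma\kappa\,d\sigma\ll s^2\log^2(1/s).
\end{equation}
\end{proposition}

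\begin{proof}
The first claim follows from homogeneity and the choice of $s_0$. The bounds on $\lambda_\omega(G)$ follow from its definition and Cauchy--Schwarz. We get \eqref{kappa} by applying Lemma \ref{small} to dyadic values of $a$.

Now let $T/2\le\rho\le2T$ and $v=G/\rho$, so that $\|v\|\le s$. Off $E_\omega$ we have $|v/\omega|\le\frac12$, and hence
\[
\log|\omega+v|-\log|\omega|=\operatorname{Re}(v/\omega)+O(s^2|\omega|^{-2}).
\]
If $f$ is $\omega$ or $\omega+v$, then $\mu(f)\asymp1$. Factoring $f$ gives $\bigl|\log|f(z)|\bigr|\ll1+\sum_\alpha\log^+(1/|z-\alpha|)$ on $\TT$, where $\alpha$ runs over the zeros. Separating the points within $s^3$ of a zero, we obtain
\[
\int_{E_\omega}\bigl|\log|f|\bigr|\ll|E_\omega|\log(1/s)+s^2.
\]
Thus $\log\mu(\omega+v)=\lambda_\omega(v)+O(\kappa)$. Both $\log\mu(\omega+v)$ and $\lambda_\omega(v)$ are bounded, and $\lambda_\omega(v)^2\le\kappa$. So $\mu(\omega+v)=1+\lambda_\omega(v)+O(\kappa)$, and we multiply by $\rho$.
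\end{proof}

\subsection{Edges}
For the rest of this section, $I=\{n,\dots,n+g\}$. Dividing by $z^n$, we may take $n=0$ in the proofs. Call $\omega\in\Sigma$ \emph{rough} if $E_\omega\ne\emptyset$.

\begin{lemma}\label{rough}
The rough points have $\sigma$-measure $O(s\log(1/s))$. The integral of $|\lambda_\omega|$ over them is $O(s^{2/3}\log^2(1/s))$.
\end{lemma}

\begin{proof}
The derivative $\omega'$ is bounded on $|z|\le2$. So a rough $\omega$ satisfies $|\omega|\le4s$ on an arc of length $\gg s$, and Lemma \ref{small} gives the first claim. For the same reason, every zero of $\omega$ is at distance $\gg s$ from $\TT\setminus E_\omega$. Hence $\int_{\TT\setminus E_\omega}|\omega'/\omega|\ll\log(1/s)$. With $b=s^{1/3}$ we deduce
\[
|\lambda_\omega|\ll\int_{\TT\setminus E_\omega}\frac1{|\omega|}\ll\frac{\log(1/s)}b+\int_\TT\frac{\one_{|\omega'|\le b}}{\max\{|\omega|,s\}}.
\]
The first term is acceptable by the first claim. If $g=1$, the second vanishes at rough points, since $|\omega'|\le b$ forces $|\omega|\ge1-b>2s$ on $\TT$.

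Let $g\ge2$. The last integrand does not decrease when $\omega$ is scaled towards $0$, so we may integrate over a box instead of $\Sigma$. Integration over the constant coefficient gives a factor $O(\log(1/s))$. Lemma \ref{small}, applied to the derivative, bounds what remains by $O(b^2\log(2/b))$.
\end{proof}

\subsection{Flat and curved faces}
Near a point $\omega\in\Sigma$ with no zero on $\TT$, the function $\mu$ is analytic and $\nabla\mu\cdot\omega=1$. So $\Sigma$ is a smooth hypersurface there, with area measure $|\nabla\mu|\,d\sigma$. If $\omega$ is not rough, differentiating Jensen's formula gives $\lambda_\omega=\nabla\mu(\omega)$.

Let $k$ be the number of zeros of $\omega/z^n$ in the open unit disc. We call $\omega$ \emph{curved} if $0<k<g$, and \emph{flat} otherwise. The flat points lie on the four faces
\begin{equation}\label{faces}
\omega=\iota z^n(z^g+p_1z^{g-1}+\dots+p_g),\qquad \omega=\iota z^n(1+p_1z+\dots+p_gz^g),
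\end{equation}
where $\iota=\pm1$ and $p\in J_g$. On each of these, $d\sigma=dp$.

For $0\ne\lambda\in W$ put $\theta(\lambda)=\lambda/\lambda_i$, where $\lambda_i$ is the first coordinate of largest absolute value.

\begin{lemma}\label{curved}
Let $q$ be a positive integer and $\eta>0$. The curved points at which every coordinate of $q\,\theta(\nabla\mu)$ is within $\eta$ of an integer form a set of area $O(\eta^2)$, uniformly in $q$.
\end{lemma}

\begin{proof}
Let $\omega$ be curved and put $\theta=\nabla\mu/\partial_i\mu$, with $i$ as above. Locally $\Sigma$ is a graph $w_i=\phi((w_j)_{j\ne i})$, and $\partial_j\phi=-\theta_j$. We claim that some $2\times2$ minor of the Hessian of $\phi$ has absolute value $\gg1$.

Following \cite{CV}, write $\omega=AB$. Here $A$ is monic of degree $k$ with its zeros in the open disc, while $B$ has no zero in the closed disc and $B(0)=\pm1$. Both have bounded coefficients. For $0\le a<k$ and $1\le b\le g-k$, the surface
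\[
\Gamma(x,y)=(A+xz^a)(B+yz^b)
\]
lies in $\Sigma$ for small $x,y$. In particular $\theta$ is orthogonal to $B$ and to $z^{g-k}A$, which gives $|\theta_0|,|\theta_g|\ll\max_{0<l<g}|\theta_l|$. As $\theta_i=1$, we have $|\theta_l|\gg1$ for some $0<l<g$. Choose $a,b$ with $a+b=l$, and differentiate the equation of the graph twice along $\Gamma$. On the projections of the bounded vectors $\Gamma_x,\Gamma_y$, the Hessian form of $\phi$ has matrix
\[
\begin{pmatrix}\theta\cdot\Gamma_{xx}&\theta\cdot\Gamma_{xy}\\ \theta\cdot\Gamma_{xy}&\theta\cdot\Gamma_{yy}\end{pmatrix}=\begin{pmatrix}0&\theta_l\\ \theta_l&0\end{pmatrix}.
\]
The claim follows from the Cauchy--Binet formula.

Divide the curved points into finitely many semialgebraic pieces, according to $i$ and to the rows $j_1,j_2$ and columns $j_3,j_4$ of a large minor. On one piece, consider the map
\[
\omega\longmapsto\bigl(\theta_{j_1},\theta_{j_2},(\omega_j)_{j\ne i,j_3,j_4}\bigr)\in\RR^g.
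\]
It is bounded, and its Jacobian with respect to area is $\gg1$. Its fibres are discrete, so by semialgebraicity they have bounded cardinality. The set in question has image of volume $O(\eta^2)$, and the change of variables formula finishes the proof.
\end{proof}

\section{Counting principles}\label{countsec}

Call a semialgebraic set \emph{tame} if its ambient dimension, and the number and degrees of the polynomials defining it, are bounded in terms of $d$. No bound is imposed on their coefficients.

\begin{lemma}\label{dav}
Let $S\subseteq[-R,R]^N$ be tame, with $R\ge1$.
\begin{enumerate}
\item[(a)] If $S$ is compact, then $\#(S\cap\ZZ^N)=\vol S+O_d(R^{N-1})$.
\item[(b)] If $\dim S\le k$, then $\#(S\cap\ZZ^N)\ll_dR^k$.
\end{enumerate}
\end{lemma}

Part (a) is Davenport's theorem \cite{Dav}. Part (b) holds because $S$ is a union of $O_d(1)$ cells, each projecting injectively to at most $k$ coordinates \cite[Chapters 3, 4]{vdD}.

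Our second principle counts lattice points in half-spaces moving along a line. Let $\eps<\frac1{10}$, let $T$ be large, and put
\[
L=T^{1/4},\qquad\eta=T^\eps/L.
\]
Fix a smooth even probability density $\chi$ on $W$ supported in $\|v\|\le1$, and let $\chi_L(v)=L^{-g-1}\chi(v/L)$. By Poisson summation,
\begin{equation}\label{unity}
\sum_{w\in\Lambda}\chi_L(w-y)=1+O_N(T^{-N})\qquad(y\in W,\ N\ge1).
\end{equation}
Rescale a fixed smooth even probability density on $[-1,1]$ to a density $\varphi$ on $[-T^{-1/2},T^{-1/2}]$, and let $\Theta(x)=\int_{-\infty}^x\varphi$. For $\omega,\lambda\in W$ define
\[
K(X)=\int_\RR\sum_{w\in\Lambda}\chi_L(w-\rho\omega)\Bigl(\Theta\bigl(X-\rho-\lambda\cdot(w-\rho\omega)\bigr)-\one_{\rho\le T}\Bigr)d\rho.
\]
Put $R(0)=0$ and otherwise $R(\lambda)=|\lambda|\sum1/q$. The sum is over the integers $1\le q\le T^2$ for which every coordinate of $q\,\theta(\lambda)$ is within $2\eta$ of an integer.

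\begin{proposition}\label{half}
Uniformly in $\omega$, $|\lambda|\le T$ and $|X|\le T^2$,
\[
K(X)=X-T+O(T^{-1}+R(\lambda)).
\]
The term $R(\lambda)$ may be omitted if $\pm\lambda$ is a standard basis vector, $\lambda\cdot\omega=1$, and $X\in\frac12+\ZZ$.
\end{proposition}

\begin{proof}
With $\lambda$ replaced by $0$, the integral is $X-T+O(T^{-1})$ by \eqref{unity}. Subtract this integral and apply Poisson summation in $w$. Write $e(x)=e^{2\pi ix}$, $v=w-\rho\omega$ and $\tau=\xi\cdot\omega$. Since
\[
\int_\RR\bigl(\Theta(X-\rho-\lambda\cdot v)-\Theta(X-\rho)\bigr)e(\tau\rho)\,d\rho=\widehat\varphi(\tau)\int_X^{X-\lambda\cdot v}e(\tau\rho)\,d\rho,
\]
the difference equals
\[
\sum_{\xi\in\Lambda}\widehat\varphi(\tau)e(\tau X)\,\frac{\widehat\chi(L(\xi-\tau\lambda))-\widehat\chi(L\xi)}{2\pi i\tau},
\]
where the quotient is read as a limit when $\tau=0$. The term $\xi=0$ vanishes because $\chi$ is even.

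If $\xi\ne0$ and $|\tau\lambda|\le|\xi|/2$, the quotient is $O_N(L|\lambda|(L|\xi|)^{-N})$ by the mean value theorem. These terms total $O(T^{-1})$. In the others $1/|\tau|\le2|\lambda|/|\xi|$, and $\widehat\chi(L\xi)$ may be dropped at the same cost.

Put $Y=(1+|\tau|T^{-1/2})(1+L|\xi-\tau\lambda|)$. Then
\[
\widehat\varphi(\tau)\widehat\chi(L(\xi-\tau\lambda))\ll_NY^{-N},\qquad|\xi|\le2T^{3/2}Y.
\]
So the terms with $Y>T^\eps$ also total $O(T^{-1})$ in absolute value. Thus
\[
K(X)=X-T+\sum_{\substack{0<|\xi|\le T^2\\|\xi-\tau\lambda|\le\eta}}\frac{\widehat\varphi(\tau)\widehat\chi(L(\xi-\tau\lambda))e(\tau X)}{2\pi i\tau}+O(T^{-1}).
\]
If $\lambda=0$ the sum is empty. Otherwise let $\theta(\lambda)=\lambda/\lambda_i$. Each $\xi$ in the sum satisfies $|\xi_j-\xi_i\theta_j|\le2\eta$ for all $j$. Hence $\xi_i$ is nonzero and determines $\xi$, and the sum is $O(R(\lambda))$. In the special case, the sum runs over $\xi=k\lambda$ with $\tau=k$ and $0<|k|\le T^2$, and the terms $k$ and $-k$ cancel.
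\end{proof}

\section{Volumes of slices}\label{volsec}

For fixed outer coefficients, \cite[Section 4]{GG} gives the volume of a slice with error $O(T^g)$. In fact there is no term of that order.

\begin{proposition}\label{volume}
Let $I\subseteq\{0,\dots,d\}$ have $g+1\ge2$ elements. Let $F\ne0$ be a real polynomial of degree at most $d$ with no exponent in $I$, and put $t=\|F\|/T$. Then
\[
\vol S_F(T)=T^{g+1}\Bigl(V_I+O_d\bigl(\min\{1,t^2\log^2(2+1/t)\}\bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
By scaling we may take $T=1$. As $S_F(1)$ lies in a fixed box, we may assume $s:=2t\le s_0$. By Proposition \ref{linear}, the set $\{\rho\ge0:\rho\omega\in S_F(1)\}$ differs from $[0,1-\lambda_\omega(F)]$ by a subset of $[\frac12,2]$ of measure $O(\kappa)$. Also $\lambda_\omega(F)^2\le\kappa$. Therefore
\[
\vol S_F(1)=\int_\Sigma\Bigl(\frac1{g+1}-\lambda_\omega(F)+O(\kappa(\omega))\Bigr)d\sigma.
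\]
The middle term is odd in $\omega$, and \eqref{kappa} bounds the last.
\end{proof}

\section{Lattice points in slices: proof of Theorem \ref{lattice}}\label{latsec}

We first show that $h_\vl$ does not concentrate near any one value. Reversing coefficients gives the same statement for $h_\vr$.

\begin{lemma}\label{sublevel}
Let $m>0$, $\ell_0\ne0$ and $h=h_\vl$. Uniformly for $c\in\RR$ and $a,b>0$,
\[
\vol\{p\in J_g:|h(p)-c|\le a+b|\nabla h(p)|\}\ll a^{1/\lceil m/g\rceil}+b.
\]
\end{lemma}

\begin{proof}
Give $p_j$ weight $j$. Then $h$ has weight at most $m$, and every monomial of weight $m$ occurs in it, with coefficient $\pm\ell_0$ times a multinomial coefficient. One such monomial has degree $k=\lceil m/g\rceil$. So some partial derivative of $h$ of order $k$ is a nonzero constant. Writing it as a combination of finitely many directional derivatives $\partial_v^kh$, we see that at every point one of these has absolute value $\gg1$.

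On a line in direction $v$, that condition defines $O(1)$ intervals. Van der Corput's sublevel lemma (see \cite{CCW}) says that if $|u^{(k)}|\ge1$ on an interval, then $|u|\le a$ only on a subset of measure $O_k(a^{1/k})$. Hence $|h-c|\le2a$ on a subset of $J_g$ of volume $O(a^{1/k})$.

At the remaining points of our set, $|\partial_jh/(h-c)|\gg1/b$ for some $j$. On a line parallel to the $j$-th axis, this forces $p_j$ to be within $O(b)$ of one of the at most $m$ complex zeros of $h-c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Let $F$ be the polynomial \eqref{shape} with all $x_j=0$, and let $I=\{n,\dots,n+g\}$, so that $V_I=V_g$. We may assume that $T$ is large. We use Section \ref{starsec} with $s=4L/T$, so that
\begin{equation}\label{Tkappa}
T\kappa(\omega)\ge T^{-1/2},\qquad\int_\Sigma T\kappa\,d\sigma\ll T^{-1/2}\log^2T.
\end{equation}

\emph{Step 1: reduction to rays.} We have
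\[
\cM(d,\vl,\vr,T)=\int_W\sum_{w\in\Lambda}\chi_L(w-y)\one_{\mu(F+w)\le T}\,dy.
\]
With $\one_{\mu(y)\le T}$ as the indicator, the integral would be $V_gT^{g+1}+O(1)$, by \eqref{unity}. Subtract, and put $y=\rho\omega$. Proposition \ref{linear} applies to $G=F+w-\rho\omega$, since $\|G\|\le2L=sT/2$. It shows that the two indicators agree unless $T/2\le\rho\le2T$ and $|\rho-T|\ll T\kappa^{1/2}$. Replacing $\rho^g$ by $T^g$ therefore costs $O(T^{g+1}\kappa)$ on each ray. By \eqref{Tkappa},
\begin{equation}\label{rays}
\cM(d,\vl,\vr,T)=V_gT^{g+1}+T^g\int_\Sigma D(\omega)\,d\sigma+O(T^{g-1/2}\log^2T),
\end{equation}
where
\[
D(\omega)=\int_{T/2}^{2T}\sum_{w\in\Lambda}\chi_L(w-\rho\omega)\bigl(\one_{\mu(F+w)\le T}-\one_{\rho\le T}\bigr)d\rho.
\]

\emph{Step 2: rough and curved points.} Take $\lambda=\lambda_\omega$ in the definition of $K$; note that $|\lambda_\omega|\ll1/s=o(T)$. Put $X_\pm=T-\lambda_\omega(F)\pm CT\kappa(\omega)$ with a large constant $C$. Then $X_\pm\ll T\log T$, and
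\[
K(X_-)\le D(\omega)\le K(X_+).
\]
Indeed, for $T/2\le\rho\le2T$ the integrands satisfy these inequalities by Proposition \ref{linear} and \eqref{Tkappa}. For other $\rho$, the bound $|\lambda_\omega(G)|\le T/4$ makes the integrand of $K(X_+)$ nonnegative and that of $K(X_-)$ nonpositive. Proposition \ref{half} now gives
\[
D(\omega)=-\lambda_\omega(F)+O\bigl(T\kappa(\omega)+R(\lambda_\omega)\bigr).
\]

Integrate this over the points that are rough or curved. They form a symmetric set, so the first term contributes zero. Since $R(\lambda)\ll|\lambda|\log T$, Lemma \ref{rough} bounds the integral of $R$ over the rough points by $O(s^{2/3}\log^3T)$. At the other points $|\lambda_\omega|\,d\sigma$ is the area measure, and Lemma \ref{curved} gives $O(\eta^2\log T)$. In all, these points contribute $O(T^{-1/2+3\eps})$ to $\int D\,d\sigma$.

\emph{Step 3: flat points.} Let $\omega=\iota z^n(z^g+p_1z^{g-1}+\dots+p_g)$ be flat and not rough. Let $f=F+w$ occur in $D(\omega)$, and let $x$ be its coefficient of $z^{n+g}$. By Rouch\'e's theorem, $f$ has exactly $n+g$ zeros in the open disc and none on $\TT$. So
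\[
f=A(z)(b_0z^m+\dots+b_m),\qquad A=z^{n+g}+a_1z^{n+g-1}+\dots+a_{n+g},
\]
where $A$ carries these zeros, the $a_j$ are bounded, and $\mu(f)=|b_m|$. Reversing coefficients gives
\[
b_0+\dots+b_mu^m=\frac{\ell_0+\dots+\ell_{m-1}u^{m-1}+xu^m+\cdots}{1+a_1u+\dots+a_{n+g}u^{n+g}}.
\]
Hence $b_0,\dots,b_{m-1}$ are bounded and $b_m=x+O(1)=\iota\rho+O(L)$. It follows that $\|f-b_mA\|\ll1$. Thus $a_j=p_j+O(s)$ for $j\le g$, and $a_j=O(1/T)$ for $j>g$. Comparing coefficients of $u^m$ again, and using $s^2\ll1/T$, we obtain
\begin{equation}\label{flat}
\mu(f)=\iota x+\iota h_\vl(p)+O\bigl(T^{-1}+s|\nabla h_\vl(p)|\bigr).
\end{equation}
If $m=0$, then $\mu(f)=\iota x$ exactly.

Call $p$ \emph{exceptional} if $m>0$ and the distance from $T-\iota h_\vl(p)$ to $\ZZ$ is at most the error bound in \eqref{flat}. Only $O(1)$ integers are relevant, so Lemma \ref{sublevel} shows that the exceptional $p$ have measure $O(T^{-\delta_0})$.

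Put $X=\lfloor T-\iota h_\vl(p)\rfloor+\frac12$. If $p$ is not exceptional, then $\one_{\mu(f)\le T}=\Theta(X-\iota x)$. Moreover $\lambda_\omega=\iota z^{n+g}$, so $\rho+\lambda_\omega\cdot(w-\rho\omega)=\iota x$. The integrand of $K(X)$ vanishes outside $[T/2,2T]$, and so $D(\omega)=K(X)$. By the last part of Proposition \ref{half},
\[
D(\omega)=X-T+O(T^{-1})=-\iota h_\vl(p)-\psi(T-\iota h_\vl(p))+O(T^{-1}).
\]
For exceptional $p$ we still have $K(X-1)\le D(\omega)\le K(X+1)$, so $D(\omega)=O(1)$.

Integrate over $p$ and sum over $\iota$. The rough $p$ may be restored in the main term at a cost of $O(s\log T)$, and then the terms $\iota h_\vl(p)$ cancel. We obtain
\[
-\int_{J_g}\bigl(\psi(T+h_\vl(p))+\psi(T-h_\vl(p))\bigr)dp+O(T^{-\delta_0}).
\]
The map $f\mapsto z^df(1/z)$ preserves $\mu$. It turns this computation into the one for the other two faces in \eqref{faces}, with $h_\vr$ in place of $h_\vl$. Substituting in \eqref{rays} and renaming $\eps$ proves the theorem.
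\end{proof}

\section{Reducible polynomials}\label{redsec}

If $f\in\ZZ[z]$ has degree $d$, is reducible over $\QQ$, and has $\mu(f)\le T$, then it has a \emph{small factor}. By this we mean a divisor $f_1$ in $\ZZ[z]$ with positive leading coefficient, $1\le\deg f_1<d$ and $\mu(f_1)\le\sqrt T$. Define the \emph{rank} of $f_1$ to be the dimension of $\{w\in W:f_1\mid w\}$.

\subsection{A general bound}

\begin{lemma}\label{factor}
Let $I\subseteq\{0,\dots,d\}$ have $g+1$ elements, and let $F\in\ZZ[z]$ have degree at most $d$. Fix $q$, $j$ and $1\le M\le\sqrt T$. Consider the nonzero $f\in F+\Lambda$ with $\mu(f)\le T$ having a small factor $f_1$ of rank $j$ and leading coefficient $q$, with $M\le\mu(f_1)<2M$. Their number is
\[
O_d\bigl(M^{g+1-j}(T/M)^j\bigr).
\]
For the family \eqref{shape}, under \eqref{hyp} and with $n,g\ge1$, it is $O(M^{g-j}(T/M)^j)$.
\end{lemma}

\begin{proof}
Fix $k=\deg f_1$. Let $\mathcal X$ be the set of pairs of real polynomials $(f_1,f_2)$ such that $f_1$ has degree $k$, leading coefficient $q$ and rank $j$, and $0\ne f_1f_2\in F+W$. This set is tame. Multiplication maps it to $F+W$ with finite fibres, so $\dim\mathcal X\le g+1$. Its nonempty fibres over $f_1$ have dimension $j$. Hence the possible $f_1$ form a tame set of dimension at most $g+1-j$. As $\|f_1\|\ll M$ and $\|f_2\|\ll T/M$, two applications of Lemma \ref{dav}(b) give the first bound.

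For the second, also fix $f_1(0)=b$, a divisor of $r_d$. It suffices to show that now $\dim\mathcal X\le g$. The product
\[
\prod_{\#S=k}\Bigl(b-q\prod_{i\in S}(-\alpha_i)\Bigr)
\]
is symmetric in the zeros $\alpha_1,\dots,\alpha_d$ of $f$, so it is a polynomial function on $F+W$. It vanishes on the image of $\mathcal X$, and we must check that it is not identically zero.

Put $m'=d-n-1$ and choose an irrational $\vartheta\in(1,1+1/m')$. Consider $f=F+yz^{n+1}+y^\vartheta z^n$ as $y\to\infty$. Its Newton polygon shows that it has $n$ zeros of size $\asymp y^{-\vartheta/n}$, one of size $\asymp y^{\vartheta-1}$, and $m'$ of size $\asymp y^{1/m'}$. A product of respectively $k_1,k_2,k_3$ of these has size
\[
\asymp y^{\vartheta(k_2-k_1/n)+(k_3/m'-k_2)}.
\]
The exponent vanishes only if $k_1/n=k_2=k_3/m'$, that is, only if $k\in\{0,d\}$. So the product above is nonzero for large $y$.
\end{proof}

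\subsection{Prescribed outer coefficients}
Assume \eqref{hyp} and $g\ge1$, and take $F$ and $I$ as in Section \ref{latsec}. A fraction $\alpha=a/q$ in lowest terms lies in $\cA$ exactly when
\[
F(\alpha)\in\alpha^n(\ZZ+\ZZ\alpha+\dots+\ZZ\alpha^g)=\alpha^nq^{-g}\ZZ.
\]
Necessarily $q\mid\ell_0$. If $n>0$, then also $a\mid r_d$, so $\cA$ is finite. If $n=0$, the condition is periodic in $a$ and always holds for $q=1$. This gives the constant $c_\cA\ge2$ of the introduction.

\begin{proposition}\label{red}
The number of reducible integer polynomials \eqref{shape} of measure at most $T$ is
\[
V_{g-1}T^g\sum_{\alpha\in\cA}H(\alpha)^{-g}+O(T^{g-\delta})
\]
if $(g,n)\ne(1,0)$. If $(g,n)=(1,0)$, it is $\dfrac{2c_\cA}{\max\{2,m\}}T\log T+O(T)$.
\end{proposition}

\begin{proof}
Let $R_\alpha$ count the polynomials \eqref{shape} of measure at most $T$ that vanish at $\alpha$. We claim that the number sought is
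\begin{equation}\label{linearonly}
\sum_{\alpha\in\cA,\ H(\alpha)\le\sqrt T}R_\alpha+O(T^{g-1/2}),
\end{equation}
with the error replaced by $O(T)$ when $(g,n)=(1,0)$.

A small factor is prime to $z^n$, and its leading coefficient divides $\ell_0$. If it is not linear, its rank is at most $g-1$. Since $M\le T/M$, Lemma \ref{factor} bounds the contribution of such factors by $O(M^2(T/M)^{g-1})$, and by $O(M(T/M)^{g-1})$ if $n>0$. Summing over powers of two $M\le\sqrt T$ gives the stated errors.

A linear small factor gives a zero in $\cA$ of height at most $\sqrt T$. If $f$ has two such zeros $\alpha\ne\beta$, the cofactor lies in an affine space of dimension $g-1$. So it has $O((T/H(\alpha)H(\beta))^{g-1})$ possibilities. The sum over $\alpha,\beta$ is $O(T^{g-1}\log^2T)$, or $O(T)$ when $(g,n)=(1,0)$. This proves \eqref{linearonly}.

Let $\alpha=a/q\in\cA$. By Gauss's lemma, the members of $F+\Lambda$ vanishing at $\alpha$ are exactly
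\[
(qz-a)(F_\alpha+w),\qquad w\in\ZZ z^n+\dots+\ZZ z^{n+g-1},
\]
for a certain $F_\alpha\in\ZZ[z]$ of degree $d-1$ with no exponent in $\{n,\dots,n+g-1\}$. Long division gives $\|F_\alpha\|\ll H(\alpha)^{m-1}$; for $n>0$ this is trivial, as $\cA$ is finite. With $X=T/H(\alpha)\ge1$ we get
\begin{equation}\label{Ralpha}
R_\alpha=V_{g-1}X^g+O(H(\alpha)^{m-1}X^{g-1}).
\end{equation}
For $g\ge2$ this follows from Lemma \ref{dav}(a) and Proposition \ref{volume}. For $g=1$ it follows from $\bigl|\mu(F_\alpha+xz^n)-|x|\bigr|\le\|F_\alpha\|$. This settles the case $n>0$.

Let $n=0$. For large $|\alpha|$ we have $|F(\alpha)|\gg|\alpha|^d$, while the free terms are $O(T|\alpha|^{d-m})$. So $R_\alpha=0$ unless $H(\alpha)\le CT^{1/m}$, for a constant $C$. Put $Y=\min\{\sqrt T,CT^{1/m}\}$ and sum \eqref{Ralpha} over $H(\alpha)\le Y$. There are $O(1)$ elements of $\cA$ of each height. For $g\ge2$, the errors and the omitted tail of the series total
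\[
\ll T^{g-1}\sum_{j\le Y}j^{m-g}+T^gY^{1-g}\ll T^{g-(g-1)/m}+T^{g-1/2}.
\]
For $g=1$, the sum is $2c_\cA T\log Y+O(T+Y^m)$, and $Y\asymp T^{1/\max\{2,m\}}$.
\end{proof}

\section{Proofs of Theorem \ref{main} and the remaining results}\label{finalsec}

\begin{proof}[Proof of Theorem \ref{main}]
Under \eqref{hyp}, each irreducible polynomial \eqref{shape} is the minimal polynomial of exactly $d$ numbers. Subtract Proposition \ref{red} from Theorem \ref{lattice} and multiply by $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{units}]
For integers take $\vl=(1)$ and $n=0$. Then $\cA=\ZZ$, $h_\vl=-p_1$ and $h_\vr=0$. For units add the two cases $\vl=(1)$, $\vr=(\pm1)$, in which $\cA=\{\pm1\}$ and $h_\vr=\mp p_1$. Since $J_g$ is invariant under $p_j\mapsto(-1)^jp_j$, the two formulas follow.

By the Schur--Cohn criterion, $J_1=[-1,1]$, $J_2=\{|p_1|-1\le p_2\le1\}$, and
\[
J_3=\{|p_3|\le1,\ |p_1+p_3|-1\le p_2\le1-p_3^2+p_1p_3\}.
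\]
So $t=p_1$ has density $1$ on $[-1,1]$ for $g=1$, and $2-|t|$ on $[-2,2]$ for $g=2$. For $g=3$ the density is $\frac73-t^2$ when $|t|\le1$, and $(3-|t|)^3/6$ when $1\le|t|\le3$. The translates of these densities by $2\ZZ$ sum almost everywhere to the constants $1$, $2$ and $\frac83$. As $\psi$ has mean zero, $\Phi_g=0$ for $g\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mv}]
Let $P_d(T)$ count the primitive integer polynomials of degree at most $d$ and measure at most $T$. Theorem \ref{lattice} with $m=n=0$ and M\"obius inversion give, for $d\ge2$,
\[
P_d(T)=\frac{V_dT^{d+1}}{\zeta(d+1)}-4\vol(J_d)T^d\sum_{k\ge1}\frac{\tilde\mu(k)}{k^d}\psi\Bigl(\frac Tk\Bigr)+O(T^{d-1/2+\eps}).
\]
Now let $d\ge3$. We must remove the reducible polynomials and those of degree less than $d$, which we regard as vanishing at $\infty$.

Sum Lemma \ref{factor} over $q<2M$, $j\le d-1$ and powers of two $M\le\sqrt T$. This shows that nonlinear small factors account for $\ll\sum_MM^3(T/M)^{d-1}\ll T^{d-1/2}$ polynomials. The number vanishing at $\alpha\in\mathbb P^1(\QQ)$ is
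\[
P_{d-1}(T/H(\alpha))=\frac{V_{d-1}}{\zeta(d)}\Bigl(\frac T{H(\alpha)}\Bigr)^d+O\Bigl(\Bigl(\frac T{H(\alpha)}\Bigr)^{d-1}\Bigr).
\]
The number vanishing at two given points $\alpha,\beta$ is $O((T/H(\alpha)H(\beta))^{d-1})$.

The number of points of height $j$ is four times Euler's totient of $j$, so $\sum_\alpha H(\alpha)^{-d}=4\zeta(d-1)/\zeta(d)$. Summing over heights up to $\sqrt T$, we remove
\[
\frac{4\zeta(d-1)V_{d-1}}{\zeta(d)^2}T^d+O(T^{d-1/2})
\]
polynomials in all. Each remaining pair $\pm f$ gives $d$ algebraic numbers.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Here $m=d-2\ge3$, $\cA=\ZZ$, and $F_a=z^{m+1}+az^m+\dots+a^{m-1}z^2$. Let $v(G)$ be the area of $\{w:\deg w\le1,\ \mu(G+w)\le1\}$. For $0<|a|\le\sqrt T$, Lemma \ref{dav}(a) gives
\[
R_a=(T/a)^2\,v(|a|F_a/T)+O(T/|a|).
\]
Also $R_0=4T^2+O(T)$. Since $\delta_0>1/m$, Theorem \ref{lattice} and \eqref{linearonly} show that the remainder in \eqref{mainformula} is
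\[
d\sum_{0<|a|\le\sqrt T}(T/a)^2\bigl(4-v(|a|F_a/T)\bigr)+o(T^{2-1/m}).
\]

Suppose that $a/T^{1/m}\to y\ne0$. Then $|a|F_a/T\to\pm|y|^mz^2$. The monic real quadratics of measure at most $X$ have area $4X^2$ for $X\ge1$, by \cite{CV}, and there are none for $X<1$. By continuity of $\mu$, it follows that $v(|a|F_a/T)$ tends to $4$ if $|y|<1$, and to $0$ if $|y|>1$. Proposition \ref{volume} gives $4-v(|a|F_a/T)\ll\min\{1,|a|^m/T\}$, which allows dominated convergence. The remainder is therefore asymptotic to
\[
dT^{2-1/m}\int_{|y|>1}4y^{-2}\,dy=8dT^{2-1/m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{anyset}]
The volume estimate is Proposition \ref{volume}. For the count we may assume $T\ge a$, since otherwise $S_F(T)$ is empty. For $k\mid c$, Lemma \ref{dav}(a) shows that
\[
k^{-g-1}\vol S_F(T)+O_d((T/k)^g)
\]
members of $F+\Lambda$ of measure at most $T$ are divisible by $k$. M\"obius inversion then counts the primitive members, with an acceptable error.

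It remains to bound the reducible members. A small factor of rank $g+1$ would divide every element of $W$, and hence also $F$. It would then be a monomial, forcing $0\notin I$ and $F(0)=0$, which is excluded. So its rank is at most $g$, and the bound in Lemma \ref{factor} is $O_d(M^{1-g}T^g)$. Its leading coefficient satisfies $q\mid a$ and $q<2M$. Summing over $q\mid a$ and over powers of two $M$ with $q/2<M\le\sqrt T$ gives the stated error.
\end{proof}

\end{document}
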